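\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\io}{\int_\Omega}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Rb}{\bar R}
\newcommand{\Wb}{\bar W}
\newcommand{\Wh}{\hat W}

\begin{document}
\title[An exponential crystal surface model]{Existence, uniqueness and nonuniqueness for a crystal surface model with a $p$-Laplacian exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One implicit time step for the Marzuola--Weare model of crystal surface relaxation leads to the Neumann problem for $-\Delta e^{-\Delta_pu}+au=f$ in a bounded domain of $\RN$. X.~Xu constructed a weak solution for $1<p\le2$, $N\le4$ and $f\in W^{1,p}$, and left open both uniqueness and the limit $p\to1$. We prove existence for every $p>1$, every $N$, and every integrable $f$ that lies above some $W^{1,p}$ function. We then settle the uniqueness question for all $p>1$: solutions are unique for all data if and only if $N=1$ or $p=2$. In all other cases, on each smooth domain and for each $a>0$, some $C^1$ datum has two regular solutions. Finally, we pass to the limit $p\to1$ and obtain a solution of the total variation model for every $f\in BV$.
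\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Omega\subset\RN$ is a bounded connected open set of class $C^{2,\alpha}$ (an interval if $N=1$) with exterior unit normal $\nu$. For $p>1$ put $F(y)=|y|^{p-2}y$ and $\Delta_pu=\operatorname{div}F(\nabla u)$. The subject of this paper is the problem
\begin{align}
-\Delta e^{-\Delta_pu}+au&=f\quad\text{in }\Omega,\label{e1}\\
\nabla u\cdot\nu=\nabla e^{-\Delta_pu}\cdot\nu&=0\quad\text{on }\partial\Omega,\label{e2}
\end{align}
in which the number $a>0$ and the function $f$ are prescribed.

The unknown $u$ is the height of a crystal surface with energy $\frac1p\int|\nabla u|^p$ and chemical potential $-\Delta_pu$. The Gibbs--Thomson relation gives the adatom density $\rho=e^{-\Delta_pu}$, and diffusion of adatoms gives $\partial_tu=\Delta\rho$. Marzuola and Weare \cite{MW} obtained equations of this type from microscopic models. A backward Euler step of length $1/a$ produces \eqref{e1}--\eqref{e2}.

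For $p=2$ the evolution problem was solved by Liu and Xu \cite{LX}, who found that the exponent can be a measure with a singular part. See also Gao, Liu and Lu \cite{GLL}. Both papers use a monotone structure particular to $p=2$. Xu \cite{X1} proved that \eqref{e1}--\eqref{e2} has a weak solution if $1<p\le2$, $N\le4$ and $f\in W^{1,p}(\Omega)$. He expected the same for $p>2$, asked whether one can let $p\to1$, and listed uniqueness as open. In \cite{X2} he added a $1$-Laplacian to the exponent and obtained existence and partial regularity, with no bound on $N$, for $f\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$. That theorem is stated for $p>1$, and its proof is written for $p\le2$. Price and Xu \cite{PX} constructed weak solutions of the evolution problem for $1<p\le2$. We know of no earlier answer to the questions about uniqueness and $p\to1$.

We use the following notion of solution.

\begin{defn}\label{def}
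Let $f\in L^1(\Omega)$. A weak solution of \eqref{e1}--\eqref{e2} is a pair $(u,\rho)\in W^{1,p}(\Omega)\times W^{1,1}(\Omega)$ with these properties.
\begin{enumerate}
\item[(D1)] $\rho>0$ a.e., $\ln\rho\in L^1(\Omega)$, and $\io(\nabla\rho\cdot\nabla\xi+au\xi)=\io f\xi$ for all $\xi\in C^1(\ob)$.
\item[(D2)] The functional
\[
\langle\mu,\xi\rangle=\io\xi\ln\rho-\io F(\nabla u)\cdot\nabla\xi,\qquad \xi\in W^{1,p}(\Omega)\cap L^\infty(\Omega),
\]
is nonnegative for $\xi\ge0$, and the Radon measure on $\ob$ that represents it on $C^1(\ob)$ is singular with respect to Lebesgue measure.
\item[(D3)] $\langle\mu,\xi\rangle=0$ whenever $\xi\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ and $0\le\xi\le\rho$.
\end{enumerate}
\end{defn}

Thus $-\Delta_pu=\ln\rho-\mu$ is the Lebesgue decomposition of the exponent, as in \cite{LX,X1}. Condition (D3) says that the singular part is concentrated where $\rho$ vanishes, which is also a property of the solutions built in those papers. We call a solution \emph{regular} if $u\in C^1(\ob)$, $\rho\in C^2(\ob)$, $\min\rho>0$ and $\mu=0$.

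We prove three theorems.

\begin{thm}\label{A}
Let $N\ge1$, $p>1$, $a>0$ and $f\in L^1(\Omega)$. Assume that $f\ge g$, where either
\begin{enumerate}
\item[(F1)] $g\in W^{1,p}(\Omega)$, or
\item[(F2)] $p>N$ and $g\in L^q(\Omega)$ for some $q\ge1$ with $q>N/2$.
\end{enumerate}
Then \eqref{e1}--\eqref{e2} has a weak solution. If $f\in W^{1,p}(\Omega)$, this solution satisfies
\begin{equation}\label{en}
a\|\nabla u\|_p\le\|\nabla f\|_p,
\end{equation}
and $\rho\in W^{2,s}(\Omega)$ for each $s\in(1,\infty)$ with $W^{1,p}(\Omega)\subset L^s(\Omega)$.
\end{thm}

In particular, each of the conditions $f\in W^{1,p}$, $f\in L^\infty$ and $0\le f\in L^1$ suffices by itself. For $N=1$ every integrable $f$ is allowed. For $N\ge2$ the lower bound cannot be dropped, and the exponent $N/2$ in (F2) is sharp; see Proposition \ref{non}.

\begin{thm}\label{B}
Let $p>1$ and $a>0$.
\begin{enumerate}
\item[(i)] If $N=1$ or $p=2$, there is at most one weak solution for each $f\in L^1(\Omega)$.
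\item[(ii)] If $N\ge2$ and $p\ne2$, there is $f\in C^1(\ob)$ for which \eqref{e1}--\eqref{e2} has two distinct regular solutions.
\end{enumerate}
\end{thm}

Part (ii) holds for every $\Omega$ and every $a$. Hence uniqueness cannot be recovered by excluding singular parts or by fixing a small time step. The case $p=2$ of (i) is the monotonicity used in \cite{LX,GLL}.

\begin{thm}\label{C}
Let $f\in BV(\Omega)$ and $p_n\downarrow1$. Let $f_n\in W^{1,p_n}(\Omega)$ satisfy $f_n\to f$ in $L^1(\Omega)$ and $\sup_n\|\nabla f_n\|_{p_n}<\infty$, and let $(u_n,\rho_n)$ be corresponding weak solutions obeying \eqref{en}. Along a subsequence,
\[
u_n\to u\ \text{in }L^1,\qquad\rho_n\to\rho\ \text{in }W^{1,1},\qquad|\nabla u_n|^{p_n-2}\nabla u_n\rightharpoonup z\ \text{in every }L^q,\ q<\infty.
\]
Here $u\in BV(\Omega)$ and $|z|\le1$. Conditions \textup{(D1)--(D3)} hold with $p=1$ and with $z$ in place of $F(\nabla u)$, and
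\begin{equation}\label{cal}
|Du|(\Omega)\le\io z\cdot\nabla v+\io(u-v)\ln^+\rho\qquad\text{for all }v\in W^{1,1}(\Omega)\text{ with }v\le u.
\end{equation}
\end{thm}

Every $f\in BV(\Omega)$ admits such a sequence $f_n$, by smoothing. Inequality \eqref{cal} gives the meaning of $z=Du/|Du|$. Indeed, for each $u\in BV(\Omega)$ there are $v_k\in W^{1,1}(\Omega)$ with $v_k\le u$, $v_k\to u$ in $L^1$ and $\io|\nabla v_k|\to|Du|(\Omega)$; see \cite[Theorem 3.3]{CDLP} and \cite[Proposition 2.22]{FS}. For every such sequence, \eqref{cal} forces $\io z\cdot\nabla v_k\to|Du|(\Omega)$. One-sided pairings of this kind were developed for obstacle problems by Scheven and Schmidt \cite{SS}.

Our existence proof follows \cite{LX,X1} in splitting \eqref{e1} into two second order equations, and \cite{X1,PX} in bounding the mean of $\rho$ by means of the equation for $u$. The difference is that we do not perturb the linear equation. The approximation error in $\rho$ then tends to zero in $W^{2,p}$, however rough $f$ is.

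The reason for nonuniqueness is that the linearization of $-\Delta e^{-\Delta_pu}$ is a product of three nonnegative operators: $-\Delta$, multiplication by $\rho$, and $-\operatorname{div}(DF(\nabla u)\nabla\,\cdot\,)$. As is well known for matrices, such a product can have negative eigenvalues. We exploit this directly in the nonlinear problem. Fine oscillations let us adjust $\rho$ almost independently of $\nabla u$; this step is modeled on the passage from subsolutions to solutions in convex integration. For $p\ne2$ the coefficient $DF(\nabla u)$ can imitate a family of conductors separated by thin gaps, and for $N\ge2$ these conductors can be intertwined.

Section 2 collects standard tools. Sections 3, 4 and 5 prove the three theorems, and Section 6 discusses their limits. The letter $c$ stands for positive constants, $h_\Omega$ is the mean of $h$, and $B_s$ is the ball of radius $s$ about the origin. We write $h=h^+-h^-$ and $p'=p/(p-1)$. Equations posed in the whole domain are understood weakly, with homogeneous Neumann conditions.

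\section{Preliminaries}

For $h\in L^1(\Omega)$ let $Gh\in W^{1,1}(\Omega)$ be the unique solution of $-\Delta Gh=h-h_\Omega$ with mean zero. The identity in (D1) is equivalent to
\[
au_\Omega=f_\Omega,\qquad\rho=\rho_\Omega+G(f-au).
\]

\begin{lem}\label{green}
\begin{enumerate}
\item[(i)] $G$ is bounded from $L^1$ to $W^{1,1}$, from $L^q$ to $W^{2,q}$ for $1<q<\infty$, and from $L^q$ to $C(\ob)$ if $q\ge1$ and $q>N/2$.
\item[(ii)] There is $c_0=c_0(\Omega)$ such that $Gh\ge-c_0\|h\|_1$ whenever $h\ge0$.
\item[(iii)] $\io(h-h_\Omega)\beta(Gh)\ge0$ if $h\in L^1(\Omega)$ and $\beta$ is bounded, Lipschitz and nondecreasing.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the $L^q$ theory \cite{ADN} and duality. For (ii), write $Gh=\int_0^\infty(e^{t\Delta}h-h_\Omega)\,dt$ with the Neumann heat semigroup. Use $e^{t\Delta}h\ge0$ for $t\le1$, and the exponential decay of $h\mapsto e^{t\Delta}h-h_\Omega$ as a map from $L^1$ to $L^\infty$ for $t\ge1$ \cite{D}. For smooth $h$ the integral in (iii) equals $\io\beta'(Gh)|\nabla Gh|^2$. The general case follows by approximation in $L^1$.
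\end{proof}

We need three known facts about the $p$-Laplacian. The first comes from convex minimization, the second is from \cite{BM}, and the third is from \cite{Se}.

\begin{lem}\label{pl}
\begin{enumerate}
\item[(i)] If $h\in(W^{1,p}(\Omega))^*$ annihilates constants, then $-\Delta_pu=h$ has exactly one solution $u\in W^{1,p}(\Omega)$ of mean zero, and $h\mapsto u$ is norm continuous.
\item[(ii)] If $u_k\rightharpoonup u$ in $W^{1,p}(\Omega)$ and $\Delta_pu_k$ is bounded in $L^1(\Omega)$, then $\nabla u_k\to\nabla u$ a.e.\ along a subsequence.
\item[(iii)] If $-\Delta_pZ=h$ in $B_s$, then
\[
\sup_{B_{s/2}}|Z|\le cs^{-N/p}\|Z\|_{L^p(B_s)}+c\big(s^p\|h\|_{L^\infty(B_s)}\big)^{1/(p-1)}.
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{st}
Let $N\ge2$, let $U$ be a bounded Lipschitz domain, and let $Z\in W^{1,p}(U)$. Put $A_k=\{Z>k\}$. If $|A_0|\le|U|/2$ and
\[
\int_{A_k}|\nabla Z|^p\le K^p|A_k|^{1-1/N}\quad\text{for all }k\ge0,
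\]
then $Z\le cK$ with $c=c(U,p)$. In particular, the solution in Lemma \ref{pl}\textup{(i)} satisfies $\|u\|_\infty^{p-1}\le c\|h\|_{(W^{1,1})^*}$.
\end{lem}

\begin{proof}
The Sobolev--Poincar\'e and H\"older inequalities give
\[
(l-k)|A_l|^{1-1/N}\le cK|A_k|^{1-1/(Np)}\qquad(l>k\ge0).
\]
The exponent on the right is the larger one, so Stampacchia's iteration \cite{St} yields $Z\le cK$. For the last assertion take $Z=\pm(u-m)$, with $m$ a median of $u$, and test the equation with $(Z-k)^+$.
\end{proof}

\section{Proof of Theorem \ref{A}}

For $k\ge1$ choose a bounded, strictly increasing, Lipschitz function $\beta_k$ on $\mathbb R$ such that $\beta_k=\ln$ on $[e^{-k},e^k]$ and $|\beta_k(s)|\le|\ln s|$ for $s>0$. The approximate problem is to find $u_k\in W^{1,p}(\Omega)$ and $m_k\in\mathbb R$ with
\begin{equation}\label{ap}
\rho_k=G(f-au_k)+m_k,\qquad-\Delta_pu_k=\psi_k:=\beta_k(\rho_k),\qquad a(u_k)_\Omega=f_\Omega.
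\end{equation}
Given $v\in L^p(\Omega)$, there is exactly one number $m$ for which $\psi=\beta_k(G(f-av)+m)$ has mean zero, and $m$ depends continuously on $v$. Solve $-\Delta_pu=\psi$ with $au_\Omega=f_\Omega$. The map $v\mapsto u$ is continuous on $L^p(\Omega)$, and its range is bounded in $W^{1,p}(\Omega)$. Schauder's theorem therefore gives a solution of \eqref{ap}.

\begin{clm}
The quantities $\|u_k\|_{W^{1,p}}$, $\|\psi_k\|_1$ and $|m_k|$ are bounded.
\end{clm}

\begin{proof}
Put $K=1+\|\nabla u_k\|_p$, so that $\|u_k\|_{W^{1,p}}\le cK$, and set
\[
\sigma=G(g-au_k)+m_k-c_0\|f-g\|_1.
\]
By Lemma \ref{green}(ii), $\sigma\le\rho_k$. Also $\io(\rho_k-\sigma)\le c$.

Under (F1) we have $\|\nabla\sigma\|_p\le cK$. Test the equation for $u_k$ with $(\sigma-1)^+$. Since $\psi_k\ge0$ where $\sigma>1$ and $\psi_k\ge1$ where $\sigma>e$, we get $\int_{\{\sigma>e\}}(\sigma-1)\le cK^p$. Under (F2), $\sigma$ is continuous with oscillation at most $cK$, and $\min\sigma\le1$ because $\io\psi_k=0$. In both cases $\io\rho_k^+\le cK^p$. Fix $\gamma\in(0,p-1)$. Since $\beta_k^+$ grows at most logarithmically and $\psi_k$ has mean zero,
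\[
\|\psi_k^+\|_{p'}\le cK^\gamma,\qquad\|\psi_k\|_1=2\|\psi_k^+\|_1\le cK^\gamma.
\]

Under (F2), $\|u_k\|_\infty\le cK$, so $\|\nabla u_k\|_p^p=\io u_k\psi_k\le cK^{1+\gamma}$. Under (F1), Lemma \ref{green}(iii) with $\beta=-\beta_k^-(\cdot+m_k)$ gives $\io(au_k-f)\psi_k^-\ge0$. Hence $\io(au_k-g)\psi_k^-\ge0$, and
\[
\io F(\nabla u_k)\cdot\nabla(au_k-g)=\io(au_k-g)\psi_k\le\io(au_k-g)\psi_k^+\le cK^{1+\gamma}.
\]
Either way $K\le c$. It follows that $\|\psi_k\|_1\le c$ and $m_k=(\rho_k)_\Omega\le c$. Finally, $|\{\rho_k\le0\}|\le c/k$ and $\|\rho_k-m_k\|_1\le c$, so $m_k$ is bounded below.
\end{proof}

Pass to a subsequence with $m_k\to m$ and $u_k\rightharpoonup u$ in $W^{1,p}(\Omega)$. Put $\rho=G(f-au)+m$. Then
\begin{equation}\label{key}
\rho_k-\rho=aG(u-u_k)+m_k-m\to0\quad\text{in }W^{2,p}(\Omega),
\end{equation}
and we may assume convergence a.e. By Lemma \ref{pl}(ii), $F(\nabla u_k)\rightharpoonup F(\nabla u)$ in $L^{p'}$. Moreover $\psi_k\to\ln\rho$ a.e.\ on $\{\rho>0\}$, and $\psi_k\to-\infty$ a.e.\ elsewhere. Fatou's lemma gives $\rho>0$ a.e.\ and $\ln\rho\in L^1(\Omega)$, so (D1) holds.

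\begin{clm}\label{sing}
The pair $(u,\rho)$ satisfies \textup{(D2)} and \textup{(D3)}.
\end{clm}

\begin{proof}
Let $0\le\xi\in W^{1,p}\cap L^\infty$. The functions $\psi_k^+$ are equi-integrable, so Fatou's lemma gives
\[
\io F(\nabla u)\cdot\nabla\xi=\lim\io\psi_k\xi\le\io\xi\ln\rho.
\]
Thus $\mu\ge0$. If also $\xi\le\rho$, let $\xi_k=(\xi-(\rho_k-\rho)^-)^+$. Then $0\le\xi_k\le\min\{\xi,\rho_k^+\}$, and $\xi_k\to\xi$ in $W^{1,p}$ and a.e.\ by \eqref{key}. Now $\psi_k^-\xi_k\le\sup_{0<s<1}s|\ln s|$, so $\psi_k\xi_k\to\xi\ln\rho$ in $L^1$. Testing \eqref{ap} with $\xi_k$ proves (D3).

Let $\mu_a$ be the density of the absolutely continuous part of $\mu$. Each $0\le\xi\in W^{1,p}\cap L^\infty$ is a limit, in $W^{1,p}$ and a.e., of uniformly bounded nonnegative smooth functions. By Fatou's lemma,
\begin{equation}\label{ac}
\io\xi\mu_a\le\langle\mu,\xi\rangle.
\end{equation}
Put $g_j=\min\{f,g+j\}$ and $\sigma_j=G(g_j-au)+m-c_0\|f-g_j\|_1$. Then $\sigma_j\le\rho$ and $\sigma_j\to\rho$ in $L^1$. Under (F1), $\sigma_j\in W^{1,p}$. Under (F2), $\sigma_j$ is continuous, and we replace it by a smooth function between $\sigma_j-1/j$ and $\sigma_j$. Apply (D3) and \eqref{ac} to $\min\{\sigma_j^+,1\}$. In the limit $\io\min\{\rho,1\}\mu_a=0$, so $\mu_a=0$.
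\end{proof}

If $f\in W^{1,p}(\Omega)$, Lemma \ref{green}(iii) gives
\[
0\le\io(f-au_k)\psi_k=\io F(\nabla u_k)\cdot\nabla(f-au_k),
\]
which implies \eqref{en}. The regularity of $\rho$ follows from Lemma \ref{green}(i). This proves Theorem \ref{A}.

\section{Proof of Theorem \ref{B}}

\subsection{Uniqueness}
Let $(u_1,\rho_1)$ and $(u_2,\rho_2)$ be weak solutions, and put
\[
w=u_1-u_2,\qquad r=\rho_1-\rho_2,\qquad j=F(\nabla u_1)-F(\nabla u_2).
\]
Then $r\in W^{2,p}(\Omega)$ and $\Delta r=aw$. Since $r^+\le\rho_1$, condition (D3) for the first solution and (D2) for the second give
\begin{equation}\label{sg}
\io j\cdot\nabla\xi\ge\io\xi\ln\frac{\rho_1}{\rho_2}\ge0\qquad\text{if }\xi\in W^{1,p}\cap L^\infty,\quad0\le\xi\le cr^+.
\end{equation}
It suffices to prove $w=0$, because $u$ determines $\rho$ by (D2).

Let $p=2$. Truncation in \eqref{sg} gives $\io\nabla w\cdot\nabla r^+\ge0$. Exchanging the two solutions and adding, we find $0\le\io\nabla w\cdot\nabla r=-a\io w^2$.

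Let $N=1$ and $\Omega=(0,L)$, and suppose $w\ne0$. We have $r\in C^2[0,L]$ and $r'(0)=r'(L)=0$. Hence $|r'|$ has a positive maximum at an interior point $x_0$, and $w(x_0)=0$. After exchanging the solutions and reflecting the interval as necessary, $r'(x_0)>0$ and $r(x_0)\ge0$. Let $(x_0,x_1)\subset\Omega$ be the largest interval starting at $x_0$ on which $r>0$.

By \eqref{sg}, $j$ has a strictly decreasing representative on $(x_0,x_1)$, and $j$ has the same sign as $w'$ a.e. If $j$ were positive just to the right of $x_0$, then $r''=aw$ would be positive there, contradicting maximality. So $j<0$ and $w'<0$ a.e.\ on $(x_0,x_1)$. Consequently
\[
\big(\tfrac12(r')^2-awr\big)'=-aw'r>0\quad\text{a.e.\ on }(x_0,x_1).
\]
If $r(x_1)=0$, this gives $|r'(x_1)|>r'(x_0)$, which is impossible. Therefore $x_1=L$ and $r>0$ on $(x_0,L]$. Take a smooth nondecreasing $\xi$ supported in $(x_0,L]$ with $\xi(L)=1$. Then $\io j\xi'<0$, contrary to \eqref{sg}. Part (i) is proved.

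\subsection{A relaxed system}
For the rest of this section $N\ge2$ and $p\ne2$. Consider the following data:
\begin{itemize}
\item a function $v\in C_c^1(\Omega)$ with $F(\nabla v)\in C^1$;
\item nonnegative functions $d_\pm\in C_c^\infty(\Omega)$ with disjoint supports and equal integrals;
\item a bounded continuous function $H(x,s)$ on $\ob\times\mathbb R$, strictly increasing in $s$, with $H(x,0)=0$.
\end{itemize}
Put $\theta=\exp(d_+-\Delta_pv)$. We study solutions $(w,r)\in W^{1,p}(\Omega)\times C(\ob)$ of
\begin{equation}\label{rel}
-\Delta_p(v+w)+\Delta_pv=d_+-d_-+H(x,r),\qquad\Delta r=aw.
\end{equation}
The second equation means that $w_\Omega=0$ and $r=r_\Omega-aGw$. By Lemma \ref{st}, $w$ is bounded, so $r\in W^{2,q}(\Omega)$ for all finite $q$. Integration of the first equation gives $\io H(x,r)=0$.

\begin{prop}\label{real}
Suppose there are $\kappa>0$ and an open set $\mathcal U\subset C(\ob)\setminus\{0\}$ such that
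\begin{enumerate}
\item[(a)] each $r\in\mathcal U$ satisfies $H(x,r)=\ln(1+r/\theta)$ on $\ob$ and $\pm r>\kappa$ on $\operatorname{supp}d_\pm$;
\item[(b)] $r\in\mathcal U$ for every solution $(w,r)$ of \eqref{rel}.
\end{enumerate}
Then \eqref{e1}--\eqref{e2} has two distinct regular solutions for some $f\in C^1(\ob)$.
\end{prop}

\begin{proof}
\emph{Step 1: oscillating densities.} Let $k_n\ge0$ be a smooth function on $\mathbb R$ with period $1/n$ and mean one, which in each period vanishes outside an interval of length $1/n^2$. Put $\sigma_\pm(x)=d_\pm(x)k_n(x_1)$. The supports of $\sigma_\pm$ have measure $O(1/n)$. Since $k_n-1$ has a primitive bounded by $1/n$, integration by parts gives
\begin{equation}\label{sp}
\|\sigma_\pm-d_\pm\|_{(W^{1,1})^*}\le c/n.
\end{equation}
Choose smooth functions $\theta_n$, equal to $1$ near $\partial\Omega$, that converge uniformly to $\theta$. For $r\in C(\ob)$ define $h=\theta(e^{H(x,r)}-1)$ and
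\begin{align*}
P_1&=e^{-\sigma_+-\sigma_-}(\theta_n+h)+(1-e^{-\sigma_+})\max\{h,\kappa\},\\
P_2&=e^{-\sigma_+-\sigma_-}\theta_n+(1-e^{-\sigma_-})\max\{-h,\kappa\}.
\end{align*}
If $r\in\mathcal U$, then $h=r$ by (a). Considering the two disjoint supports separately, we obtain
\begin{equation}\label{df}
P_1-P_2=r,\qquad P_2=e^{-\sigma_+-\sigma_-}\theta_n-(1-e^{-\sigma_-})r\qquad(r\in\mathcal U).
\end{equation}

Now let $r\in C(\ob)$ be arbitrary and $n$ large. The functions $\theta_n$, $\theta_n+h$ and $\max\{\pm h,\kappa\}$ lie between two positive constants independent of $n$ and $r$. Where $\sigma_+>0$, the function $P_1$ is a convex combination of two of them. Elsewhere $P_1=e^{-\sigma_-}(\theta_n+h)$. The same reasoning applies to $P_2$, with the signs exchanged. Hence
\begin{equation}\label{lg}
\ln P_1=\ln\theta+H(x,r)-\sigma_-+\omega_1,\qquad\ln P_2=\ln\theta-\sigma_++\omega_2,
\end{equation}
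where $\|\omega_i\|_\infty\le c$ and $\|\omega_i\|_1\to0$, uniformly in $r$. It follows that the numbers
\[
t=(\ln P_2)_\Omega,\qquad b=\io\big(H(x,r)-\ln P_1+\ln P_2\big)
\]
tend to zero as $n\to\infty$, uniformly in $r$.

\emph{Step 2: a fixed point.} Let $u_i$ be the mean zero solution of
\[
-\Delta_pu_i=\ln P_i-(\ln P_i)_\Omega.
\]
By \eqref{sp}, \eqref{lg} and Lemma \ref{st}, $\|u_i\|_\infty\le c$. Define
\[
\mathcal T_nr=m-ae^tG(u_1-u_2),
\]
where the constant $m$ is fixed by $\io H(x,\mathcal T_nr)=b$. For large $n$ we have $\io H(x,-1)<b<\io H(x,1)$. So $m$ exists, is unique, and is bounded independently of $n$ and $r$. The maps $\mathcal T_n$ are continuous on $C(\ob)$ and take values in one compact set. By Schauder's theorem each has a fixed point $r_n$. At a fixed point, the definition of $b$ gives $(\ln P_1)_\Omega=t$. Therefore
\begin{equation}\label{fx}
-\Delta_pu_i=\ln P_i-t\quad(i=1,2),\qquad\Delta r_n=ae^t(u_1-u_2).
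\end{equation}

\emph{Step 3: conclusion.} A subsequence of $r_n$ converges uniformly to some $r$. By \eqref{sp} and \eqref{lg}, the two right-hand sides $\ln P_i-t$ converge in $(W^{1,p})^*$ to
\[
-\Delta_pv+d_+-d_-+H(x,r)\qquad\text{and}\qquad-\Delta_pv.
\]
By Lemma \ref{pl}(i), $u_2\to v-v_\Omega$ and $u_1-u_2\to w$, where $(w,r)$ solves \eqref{rel}. So $r\in\mathcal U$, and we can fix $n$ with $r_n\in\mathcal U$.

Put $\rho_i=e^{-t}P_i$. By \eqref{df} and \eqref{fx},
\[
-\Delta_pu_i=\ln\rho_i,\qquad\rho_1-\rho_2=e^{-t}r_n\not\equiv0,\qquad\Delta(\rho_1-\rho_2)=a(u_1-u_2).
\]
A bounded solution of the Neumann problem for the $p$-Laplacian with bounded right-hand side belongs to $C^{1,\gamma}(\ob)$ for some $\gamma>0$ \cite{L}. Linear Schauder theory then gives $r_n\in C^2(\ob)\cap C^3(\Omega)$. By \eqref{df}, $\rho_2$ is of class $C^3$ and is constant near $\partial\Omega$. Thus both pairs $(u_i,\rho_i)$ are regular solutions for $f=au_2-\Delta\rho_2\in C^1(\ob)$.
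\end{proof}

It remains to find data that satisfy (a) and (b).

\subsection{Geometry and scaling}
Fix an odd function $\Rb\in C_c^\infty(B_1)$ with $\max\Rb>2$, and put
\[
\Wb=\Delta\Rb,\qquad Q_\pm=\{\pm\Rb>2\},\qquad M=1+\|\Rb\|_\infty+\|\Wb\|_\infty.
\]
We shall force every solution of \eqref{rel} to be close to a rescaled copy of $(\Wb,\Rb)$.

\begin{lem}\label{geo}
For each $\ve\in(0,1)$ there are smooth connected open sets $O_0,\dots,O_J\subset B_2$ with disjoint closures, and numbers $b_0=0$ and $b_1,\dots,b_J\in[-M,M]$, with the following properties. Write $O=\bigcup_jO_j$ and $\Gamma=B_2\setminus\overline O$.
\begin{enumerate}
\item[(i)] $O_0\supset B_2\setminus B_1$, the set $\Gamma$ has smooth boundary, and every $O_j$ meets both $Q_+$ and $Q_-$.
\item[(ii)] $|\Gamma|+\sum_j\int_{O_j}|\Wb-b_j|\le\ve$.
\item[(iii)] There is $\phi\in C^1(\RN)$, vanishing outside $B_2$, with $F(\nabla\phi)\in C^1$ and the following behavior. If $p>2$, then $\nabla\phi\ne0$ a.e.\ in $O$ and $\nabla\phi=0$ in $\Gamma$. If $p<2$, then $\nabla\phi=0$ in $O$ and $\nabla\phi\ne0$ in $\Gamma$.
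\end{enumerate}
\end{lem}

\begin{proof}
Take finitely many small disjoint closed balls $\overline B(x_j,t_j)\subset B_1$ that fill $B_1$ up to a set of small measure. Take $s_j<t_j$ close to $t_j$, and put
\[
b_j=\Wb(x_j),\quad O_j'=B(x_j,s_j)\quad(j\ge1),\qquad O_0'=B_2\setminus\bigcup_j\overline B(x_j,t_j).
\]
We can arrange that these sets satisfy (ii) with $\ve/2$.

Choose distinct points $y_j^\pm\in O_j'\cap B_1$, and further distinct points $z_j^\pm\in Q_\pm$. Move each $y_j^\pm$ to $z_j^\pm$ in turn, along a smooth embedded arc in $B_1$ that avoids the other chosen points. Such arcs exist because $N\ge2$. Each move is realized by the flow of a vector field supported in a thin neighborhood of the arc. The composition is a smooth diffeomorphism $\Phi$ of $\RN$, equal to the identity outside a compact subset of $B_1$ of arbitrarily small measure. The sets $O_j=\Phi(O_j')$ then satisfy (i) and (ii).

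The polynomial
\[
\Pi(x)=(4-|x|^2)\prod_{j\ge1}(|x-x_j|^2-s_j^2)(|x-x_j|^2-t_j^2)
\]
is positive exactly on $\bigcup_jO_j'$, and $\nabla\Pi\ne0$ a.e. For $p>2$ take $\phi=(e^{-1/\Pi}1_{\{\Pi>0\}})\circ\Phi^{-1}$. For $p<2$ let $\gamma_j\ge0$ be smooth and positive exactly on $(s_j,t_j)$. Put $\pi_j=|\Phi^{-1}-x_j|$ and
\[
\phi(x)=\sum_{j\ge1}\int_{\pi_j(x)}^\infty\gamma_j(s)^{1/(p-1)}\,ds.
\]
Then $F(\nabla\phi)=-\sum_j\gamma_j(\pi_j)F(\nabla\pi_j)$ is smooth.
\end{proof}

We may assume $0\in\Omega$. In both ranges of $p$ we take $V=\Lambda\phi$ with $\Lambda$ large. We also take nonnegative $D_\pm\in C_c^\infty(Q_\pm)$ with equal integrals, and write $D=D_+-D_-$. For $\lambda,\ell>0$ with $B_8\subset\Omega_\ell:=\ell^{-1}\Omega$, set
\begin{gather*}
\delta=\lambda^{p-1}\ell^{-p},\qquad\kappa=a\lambda\ell^2,\\
v(x)=\lambda V(x/\ell),\quad w(x)=\lambda W(x/\ell),\quad d_\pm(x)=\delta D_\pm(x/\ell),\quad r(x)=\kappa R(x/\ell).
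\end{gather*}
Then \eqref{rel} becomes
\begin{equation}\label{rs}
-\Delta_p(V+W)+\Delta_pV=D+\delta^{-1}H(\ell x,\kappa R),\qquad\Delta R=W\qquad\text{in }\Omega_\ell.
\end{equation}
We have $\theta=1$ outside $B_{2\ell}$, and $\theta=1+O(\delta)$ as $\delta\to0$ with $V$ and $D_\pm$ fixed. If $|R-\Rb|<1$ on $\overline B_2$, then $r\not\equiv0$ and $\pm r>\kappa$ on $\operatorname{supp}d_\pm$.

\subsection{The case $1<p<2$}
Fix $\ell$. In this subsection $G$ and all means refer to $\Omega_\ell$, and $O_0$ is enlarged to the connected set $O_0\cup(\Omega_\ell\setminus B_2)$. Note that $\Rb=-G\Wb$.

\begin{clm}
One can choose $\ve$, $\Lambda$ and $D_\pm$ so that $-\Delta_p(V+\Wh)+\Delta_pV=D$ has a solution in $\Omega_\ell$ with $\|G\Wh+\Rb\|_\infty\le1/2$.
\end{clm}

\begin{proof}
Take nonnegative $\varphi_j^\pm\in C_c^\infty(O_j\cap Q_\pm)$ of integral one. Put
\[
\mathcal E(y,z)=\tfrac1p|y+z|^p-\tfrac1p|y|^p-F(y)\cdot z.
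\]
Since $p<2$, we have $0\le\mathcal E(y,z)\le c\min\{|z|^p,|y|^{p-2}|z|^2\}$. Let $\Wh$ minimize $\int_{\Omega_\ell}\mathcal E(\nabla V,\nabla W)$ subject to
\[
\int\varphi_j^-W\le b_j\le\int\varphi_j^+W\qquad(0\le j\le J).
\]
The functional is convex and is coercive on this set. By the multiplier rule, $\Wh$ solves the stated equation with $D_\pm=\sum_j\alpha_j^\pm\varphi_j^\pm$ for some $\alpha_j^\pm\ge0$. Testing with $1$ shows that $\int D_+=\int D_-$.

Let $\Lambda\to\infty$ with $\ve$ fixed. A smooth function equal to $b_j$ on each $O_j$ is admissible. Its energy tends to zero by Lemma \ref{geo}(iii) and dominated convergence. As $\nabla V=0$ in $O_j$, it follows that $\nabla\Wh\to0$ in $L^p(O_j)$. Poincar\'e's inequality and the two constraints give $\Wh\to b_j$ in $W^{1,p}(O_j)$.

In $O_j$ we have $-\Delta_p\Wh=D$. Testing with $\varphi_j^\pm$ gives $\alpha_j^\pm\to0$. By Lemma \ref{pl}(iii), $\Wh\to b_j$ uniformly on $\operatorname{supp}\varphi_j^\pm$. For large $\Lambda$ the functions $(\pm\Wh-M-1)^+$ therefore vanish on all these supports. Using them as test functions, we conclude that $|\Wh|\le M+1$ in $\Omega_\ell$.

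By Lemma \ref{geo}(ii), $\|\Wh-\Wb\|_1\le c\ve$ for large $\Lambda$, with $c$ independent of $\ve$. Hence
\[
\|G\Wh+\Rb\|_\infty\le c\|\Wh-\Wb\|_N\le c\ve^{1/N}.
\]
It remains to take $\ve$ small.
\end{proof}

Let $\tau$ be bounded, continuous and strictly increasing, with $\tau(s)=s$ for $|s|\le M$. For small $\lambda$ put
\[
H(x,s)=\ln\Big(1+\frac{\kappa\,\tau(s/\kappa)}{\theta(x)}\Big),\qquad\mathcal U=\{r:\|R-\Rb\|_\infty<1\}.
\]
Condition (a) of Proposition \ref{real} holds.

To check (b), let $\lambda\to0$ and consider any corresponding solutions of \eqref{rs}. Since $p<2$, we have $|H|/\delta\le c\kappa/\delta\to0$. By Lemmas \ref{pl}(i) and \ref{st}, $W$ stays uniformly bounded and converges in $W^{1,p}$ to $\Wh$ minus its mean. So $R-R_{\Omega_\ell}\to-G\Wh$ uniformly. Also $\int\tau(R)\to0$, because $\int H=0$ and $H/\kappa-\tau(R)\to0$ uniformly. The function $m\mapsto\int\tau(m-G\Wh)$ is strictly increasing and vanishes at $m=0$. Hence $R_{\Omega_\ell}\to0$, and $R\to-G\Wh$ uniformly. Thus (b) holds for small $\lambda$, and Theorem \ref{B}(ii) follows for $p<2$.

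\subsection{The case $p>2$}
Here the term $H/\delta$ cannot be made negligible in the same way, so we keep it and shrink $\ell$. The parameters are chosen in the order $\ve,\Lambda,\ell$. In this subsection the constants $c$ and $c_1$ depend only on $N$, $p$ and $\Rb$. We use the standard inequality
\begin{equation}\label{mon}
(F(y+z)-F(y))\cdot z\ge2c_1\big(|z|^p+|y|^{p-2}|z|^2\big).
\end{equation}

\emph{Choice of $D_\pm$.} Let $\Wh$ minimize $\int_{B_2}(\frac1p|\nabla W|^p-\Rb W)$ among the $W\in W^{1,p}(B_2)$ that equal $b_j$ on each $O_j$. Extend $\Wh$ by zero. In $\Gamma$ it solves $-\Delta_p\Wh=\Rb$ with locally constant boundary values. Hence it belongs to $C^1(\overline\Gamma)$ \cite{L} and is Lipschitz on $\RN$. Testing with $(\pm\Wh-M-k)^+$ and applying Lemma \ref{st} in $B_2$, we get $|\Wh|\le c$. Consequently
\begin{equation}\label{cl}
\|\Wh-\Wb\|_\infty\le c,\qquad\|\Wh-\Wb\|_1\le c\ve.
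\end{equation}

Let $X$ be the space of those $\xi\in W^{1,p}(B_2)$ that are constant on each $O_j$. By minimality there are numbers $q_j$ such that
\[
\int_{B_2}\big(F(\nabla\Wh)\cdot\nabla\xi-\Rb\xi\big)=\sum_jq_j\,\xi|_{O_j}\qquad(\xi\in X).
\]
Taking $\xi=1$ gives $\sum_jq_j=0$. By Lemma \ref{geo}(i) we can choose nonnegative $D_\pm\in C_c^\infty(O\cap Q_\pm)$ with $\int_{O_j}D_\pm=q_j^\pm$. They have equal integrals, and the functional
\[
\mathcal L(\xi)=\int_{B_2}\big(F(\nabla\Wh)\cdot\nabla\xi-(\Rb+D)\xi\big)
\]
vanishes on $X$.

\emph{Choice of $\Lambda$.} There is a constant $A$, depending on $\ve$ but not on $\Lambda$, such that
\[
|\mathcal L(\xi)|\le A\int_O|\nabla\xi|\qquad\text{for all }\xi\in W^{1,p}(B_2).
\]
To see this, extend $\xi-\xi_{O_j}$ from $O_j$ by reflection and cutoff. This gives $\xi_j\in W^{1,p}(B_2)$ which vanishes on the other $O_i$, and whose $W^{1,1}$ norm is controlled by $\int_{O_j}|\nabla\xi|$. Then $\xi-\sum_j\xi_j\in X$, and $\mathcal L$ is bounded on $W^{1,1}(B_2)$.

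Young's inequality, used pointwise with exponent $p$ or $2$, now yields
\begin{equation}\label{yg}
|\mathcal L(\xi)|\le c_1\int_O\big(|\nabla\xi|^p+|\nabla V|^{p-2}|\nabla\xi|^2\big)+\int_{\{\nabla\xi\ne0\}}\chi,
\end{equation}
where $\chi=c\min\{A^{p'},A^2|\nabla V|^{2-p}\}1_O$. By Lemma \ref{geo}(iii) and dominated convergence, we can fix $\Lambda$ so that $\|\chi\|_N\le\ve$.

\emph{Choice of $H$.} Define $\lambda$ by $\lambda^{p-2}=a\ell^{p+2}$. Then $\kappa=\delta$, and $\lambda,\delta\to0$ as $\ell\to0$. Let $\eta$ be smooth, bounded and strictly increasing, with $\eta(s)=\ln(1+s)$ for $|s|\le1/2$. Let $T$ denote truncation at $\pm M\delta$. For small $\ell$ set
\begin{gather*}
H(x,s)=\eta(s)+\ln\big(1+T(s)/\theta(x)\big)-\ln\big(1+T(s)\big),\\
\mathcal U=\Big\{r:\ \|r\|_\infty<\tfrac12,\ \max_{\overline B_2}|R-\Rb|<1\Big\}.
\end{gather*}
This $H$ is admissible, and (a) holds. The difference $H-\eta$ is $O(\delta^2)$ and vanishes for $x\notin B_{2\ell}$. The next three claims prove (b).

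\begin{clm}\label{sm}
As $\ell\to0$, we have $\|r\|_\infty\to0$ uniformly over all solutions of \eqref{rel}.
\end{clm}

\begin{proof}
Test \eqref{rel} with $w$. Since $a\io\eta(r)w=-\io\eta'(r)|\nabla r|^2\le0$, inequality \eqref{mon} gives $\|\nabla w\|_p^p\le O(\delta)\|w\|_1$. Thus $w\to0$ in $W^{1,p}(\Omega)$. By Lemma \ref{st}, $w$ stays uniformly bounded, so the oscillation of $r$ tends to zero. Finally, $r$ vanishes somewhere, because $\io H(x,r)=0$.
\end{proof}

For a solution of \eqref{rs} put
\[
Z=W-\Wh,\qquad S=R-\Rb,\qquad h=\delta^{-1}\ln(1+\delta S).
\]
By Claim \ref{sm}, $\delta S\to0$ uniformly. Moreover
\[
E:=\delta^{-1}H(\ell x,\delta R)-\Rb-h=\frac1\delta\ln\Big(1+\frac{\delta\Rb}{1+\delta S}\Big)-\Rb+O(\delta)1_{B_2}.
\]
So we can fix $\ell$ such that, for every solution,
\[
|\delta R|<\tfrac12,\qquad|\delta S|\le\tfrac12,\qquad|E|\le\ve1_{B_2}.
\]
Then $\frac12|S|\le|h|\le2|S|$, $|\nabla h|\le2|\nabla S|$ and $\nabla h\cdot\nabla S\ge\frac23|\nabla S|^2$.

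At almost every point, one of $\nabla V$ and $\nabla\Wh$ vanishes. Hence $Y=\nabla V+\nabla\Wh$ satisfies $F(Y)=F(\nabla V)+F(\nabla\Wh)$ and $|Y|\ge|\nabla V|$. The system \eqref{rs} takes the form
\[
\int_{\Omega_\ell}\big(F(Y+\nabla Z)-F(Y)\big)\cdot\nabla\xi=\int_{\Omega_\ell}(h+E)\xi-\mathcal L(\xi),\qquad\Delta S=Z+\Wh-\Wb.
\]
By \eqref{mon} and \eqref{yg}, every $\xi\in W^{1,p}(\Omega_\ell)$ with $\nabla\xi\in\{0,\nabla Z\}$ a.e.\ satisfies
\begin{equation}\label{ms}
c_1\int_{\Omega_\ell}|\nabla\xi|^p\le\int_{\Omega_\ell}(h+E)\xi+\int_{\{\nabla\xi\ne0\}}\chi.
\end{equation}
Outside $\overline B_2$ the system reads
\begin{equation}\label{out}
-\Delta_pZ=h,\qquad\Delta S=Z.
\end{equation}

\begin{clm}\label{l2}
We have $\|Z\|_{L^p(B_4)}+\|S\|_{L^2(B_4)}\le c\ve^{1/p}$.
\end{clm}

\begin{proof}
Write $I_1=\|\nabla Z\|_{L^p(\Omega_\ell)}$ and $I_2=\|\nabla S\|_{L^2(\Omega_\ell)}$. Fix $\zeta\in C_c^\infty(B_3\setminus\overline B_2)$ of integral one. By \eqref{out}, $|\int Z\zeta|\le cI_2$ and $|\int h\zeta|\le cI_1^{p-1}$. Poincar\'e's inequality gives
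\begin{equation}\label{pc}
\|Z\|_{L^p(B_4)}\le c(I_1+I_2),\qquad\|h\|_{L^2(B_4)}\le c(I_1^{p-1}+I_2).
\end{equation}
The equation for $S$ and \eqref{cl} give
\[
\int_{\Omega_\ell}hZ=-\int_{\Omega_\ell}\nabla h\cdot\nabla S-\int_{B_1}h(\Wh-\Wb)\le-\tfrac23I_2^2+c\sqrt\ve\,\|h\|_{L^2(B_4)}.
\]
Taking $\xi=Z$ in \eqref{ms}, we find
\[
c_1I_1^p+\tfrac23I_2^2\le c\sqrt\ve\,(I_1^{p-1}+I_2)+c\ve(I_1+I_2)+c\ve.
\]
By Young's inequality, $I_1^p+I_2^2\le c\ve$. The claim follows from \eqref{pc}.
\end{proof}

\begin{clm}\label{li}
We have $\max_{\overline B_2}|S|\le c\ve^{1/(pN)}$.
\end{clm}

\begin{proof}
Let $\Sigma(t)=\sup_{B_t}(|S|+|Z|)$, which is finite. Take $3\le s<t\le4$ and put $s'=(s+t)/2$. Apply Lemma \ref{pl}(iii) to \eqref{out} in balls of radius $(t-s)/2$ centered on $\partial B_{s'}$. With Claim \ref{l2}, this gives
\[
|Z|\le k_0:=c(t-s)^{-N/p}+c\,\Sigma(t)^{1/(p-1)}\quad\text{near }\partial B_{s'}.
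\]
For $k\ge k_0$, the function $\xi=\pm(\pm Z-k)^+1_{B_{s'}}$ is admissible in \eqref{ms}. Using $\int|\xi|\le c\int|\nabla\xi|$, $\|\chi\|_N\le1$ and Young's inequality, we obtain
\[
\int|\nabla\xi|^p\le c\,(1+\Sigma(t))^{p'}\,|\{\xi\ne0\}|^{1-1/N}.
\]
Lemma \ref{st}, with $U=B_8$, gives
\[
\sup_{B_{s'}}|Z|\le k_0+c(1+\Sigma(t))^{1/(p-1)}.
\]
The interior estimate for Poisson's equation, \eqref{cl} and Claim \ref{l2} give
\[
\sup_{B_s}|S|\le c(t-s)^{-N/2}+c\sup_{B_{s'}}|Z|.
\]
Since $1/(p-1)<1$, it follows that
\[
\Sigma(s)\le\tfrac12\Sigma(t)+c(t-s)^{-N/2}.
\]
Iterate along the radii $4-q^i$, $i\ge0$, where $q\in(0,1)$ and $q^{-N/2}<2$. The result is $\Sigma(3)\le c$.

Thus $\|\Delta S\|_{L^\infty(B_3)}\le c$, while $\|\Delta S\|_{L^1(B_3)}\le c\ve^{1/p}$. We conclude that
\[
\max_{\overline B_2}|S|\le c\|S\|_{L^2(B_3)}+c\|\Delta S\|_{L^N(B_3)}\le c\ve^{1/(pN)}.\qedhere
\]
\end{proof}

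The constant in Claim \ref{li} is independent of $\ve$, $\Lambda$ and $\ell$. So (b) holds if $\ve$ was chosen small at the start. Proposition \ref{real} completes the proof of Theorem \ref{B}.

\section{Proof of Theorem \ref{C}}

Put $z_n=|\nabla u_n|^{p_n-2}\nabla u_n$ and $s=1+1/N$. We may assume $p_n<s$. By \eqref{en} and $a(u_n)_\Omega=(f_n)_\Omega$, both $u_n$ and $f_n$ are bounded in $W^{1,1}(\Omega)$. Along a subsequence, $f_n\to f$ and $u_n\to u\in BV(\Omega)$ in $L^s$ and a.e. Since
\[
\|z_n\|_{p_n'}=\|\nabla u_n\|_{p_n}^{p_n-1}\le c^{p_n-1},
\]
we may also assume $z_n\rightharpoonup z$ in every $L^q$, $q<\infty$, with $|z|\le1$.

By Lemma \ref{green}(i), $\rho_n-(\rho_n)_\Omega$ converges in $W^{2,s}(\Omega)$. Condition (D3), applied to truncations of $(\rho_n-1)^+$, gives
\[
\io(\rho_n-1)^+\ln\rho_n\le\|z_n\|_{s'}\|\nabla\rho_n\|_s\le c.
\]
So the means are bounded, and a subsequence of $\rho_n$ converges to some $\rho$ in $W^{2,s}(\Omega)$ and a.e. In particular $\ln^+\rho_n\to\ln^+\rho$ in every $L^q$, $q<\infty$.

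Taking $\xi=1$ in (D2) gives $\io\ln\rho_n\ge0$, so $\ln\rho_n$ is bounded in $L^1$. Fatou's lemma yields (D1). It also yields $\langle\mu,\xi\rangle\ge0$ for smooth $\xi\ge0$, and approximation extends this to all $0\le\xi\in W^{1,1}\cap L^\infty$.

We may pass to the limit in
\[
\io z_n\cdot\nabla\min\{\rho_n,1\}=\io\min\{\rho_n,1\}\ln\rho_n.
\]
Hence $\langle\mu,\min\{\rho,1\}\rangle=0$. A bounded $\xi$ with $0\le\xi\le\rho$ is at most a multiple of $\min\{\rho,1\}$, so (D3) follows from $\mu\ge0$. Inequality \eqref{ac}, whose proof also works for $p=1$, shows that $\mu$ is singular.

It remains to prove \eqref{cal}. First let $v\in C^1(\ob)$ satisfy $|\{u=v\}|=0$. By (D2) and truncation,
\[
\io z_n\cdot\nabla(u_n-v)^+\le\io(u_n-v)^+\ln^+\rho_n.
\]
Since $t\le t^{p_n}+p_n-1$ for $t\ge0$, we deduce
\[
\io|\nabla\max\{u_n,v\}|\le\int_{\{u_n\le v\}}|\nabla v|+\int_{\{u_n>v\}}z_n\cdot\nabla v+\io(u_n-v)^+\ln^+\rho_n+(p_n-1)|\Omega|.
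\]
The characteristic functions of these sets converge a.e. By lower semicontinuity,
\begin{equation}\label{mx}
|D\max\{u,v\}|(\Omega)\le\int_{\{u\le v\}}|\nabla v|+\int_{\{u>v\}}z\cdot\nabla v+\io(u-v)^+\ln^+\rho.
\end{equation}

Now let $v\in W^{1,1}(\Omega)$ with $v\le u$, and let $\delta>0$. Choose smooth $v_i\to v-\delta$ in $W^{1,1}(\Omega)$. Adding small constants, we can ensure $|\{u=v_i\}|=0$. Then $|\{u\le v_i\}|\to0$ and $\max\{u,v_i\}\to u$ in $L^1$. Apply \eqref{mx} to $v_i$, let $i\to\infty$, and then let $\delta\to0$. This gives \eqref{cal} and proves Theorem \ref{C}.

\section{Remarks about the data and the time-dependent problem}

The following examples justify the comment after Theorem \ref{A}.

\begin{prop}\label{non}
Let $N\ge2$ and $p>1$. There is $f\in L^1(\Omega)$ for which \eqref{e1}--\eqref{e2} has no weak solution. If $p>N$, one can take $f\in L^{N/2}(\Omega)$.
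\end{prop}

\begin{proof}
Assume $0\in\Omega$. We take $f=\Delta\zeta$, where $\zeta\ge0$ has compact support in $\Omega$ and is smooth away from the origin. A solution would satisfy $0<\rho=m-\zeta-aGu$ for a constant $m$. Hence $\zeta\le m+a|Gu|$.

If $p>N$ or $N=2$, then $Gu$ is bounded. Choose $\zeta=\ln\ln(1/|x|)$ near the origin. Then $f\in L^{N/2}$ and $\zeta$ is unbounded, a contradiction. If $N\ge3$ and $p$ is arbitrary, then $Gu\in W^{2,N/(N-1)}\subset L^t$ for some fixed $t>N/(N-2)$. Choose $\zeta=|x|^{-N/t}$ near the origin. Then $f\in L^1$ and $\zeta\notin L^t$, again a contradiction.
\end{proof}

We do not claim that (F1) or (F2) is necessary for a particular $f$, and we have not studied uniqueness for $p=1$.

For the evolution equation, \eqref{en} shows that the backward Euler scheme can be continued indefinitely from any $u_0\in W^{1,p}(\Omega)$, with nonincreasing energy, for all $p>1$ and all $N$. Theorem \ref{B} says that its steps are uniquely determined for all data exactly when $N=1$ or $p=2$. Our $W^{2,p}$ bound on $\rho$ depends on the step size. We therefore do not prove convergence of the scheme for $p>2$, the range not covered in \cite{PX}.

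\end{document}
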